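# Counting Pointlike Instantons without Kuranishi Charts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian and Xu defined the instanton correction class of a gauged linear sigma model by means of a stratified Kuranishi atlas. We obtain their theorem from one explicit multivalued perturbation of the gauged Witten equation and the Sard–Smale theorem.

**Contents.** 1. Introduction. 2. The Gauged Witten Equation on the Plane. 3. Frames and Perturbations. 4. Compactification. 5. Transversality and the Virtual Count. Appendix A. Analysis at Infinity.

## 1. Introduction

This paper gives a short proof of a theorem of Tian and Xu [TX], which attaches to a gauged linear sigma model (GLSM) a cohomology class $\mathfrak c$ counting pointlike instantons. Their proof avoids gluing but retains the rest of the virtual cycle machinery. We remove that machinery as well.

### 1.1. The class of pointlike instantons

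The input of Witten's GLSM [Wi] is a Kähler manifold $V$, an action of $G=K^{\mathbb C}$ with moment map $\mu$, and an invariant holomorphic function $W$. Its classical vacuum is $X=(\operatorname{Crit}W\cap\mu^{-1}(0))/K$. In the geometric phase, Tian and Xu constructed correlation functions [TX2] and conjectured that they are the Gromov–Witten invariants of $X$, shifted by $\mathfrak c$.

Pointlike instantons are the finite energy solutions of the gauged Witten equation on $\mathbb C$. For $W=0$ they are the affine vortices of Gaio–Salamon [GS] and Ziltener [Zi]. These have been counted algebraically by Woodward [Wo], and symplectically under positivity assumptions in [WX] and [Xu]. The only general treatment we know is [TX].

For $d\in H_2^K(V;\mathbb Z)$ put $c_1(d)=\langle c_1^K(TV),d\rangle$ and $\omega(d)=\langle[\omega-\mu],d\rangle$. Let $\Lambda_+$ consist of the series $\sum a_iT^{\lambda_i}$ with $a_i\in\mathbb Q$ and $0<\lambda_i\to\infty$.

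**Theorem 1.1** (Tian–Xu). *Let $(V,G,W,\mu)$ be a GLSM space in geometric phase with smooth vacuum, as in Hypothesis 2.1. For each $d\ne0$, the virtual count of pointlike instantons of degree $d$ is a class $\mathfrak c_d\in H^{2-2c_1(d)}(X;\mathbb Q)$ that does not depend on the choices made. Moreover*
$$\mathfrak c=\sum_d\mathfrak c_d\,T^{\omega(d)}\in H^*(X;\Lambda_+).$$
*In the Calabi–Yau case $c_1=0$, the class $\mathfrak c$ is homogeneous of degree $2$.*

*Remark 1.2.* If the Novikov monomial of class $d$ is given its usual degree $2c_1(d)$, then $\mathfrak c$ always has degree $2$. With an ungraded $T$, the Calabi–Yau condition must be understood as $c_1=0$ on $H_2^K(V)$. This follows from $c_1(X)=0$ when $H^2_K(V;\mathbb Q)\to H^2(X;\mathbb Q)$ is injective, as for the quintic, but not always. For example, let $\mathbb C^*$ act on the first factor of $\mathbb C\times\Sigma$, with $\Sigma$ an elliptic curve and $W=0$. Then $X=\Sigma$, and the classical one-vortex contributes $\pm1\in H^0(\Sigma)$.

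### 1.2. Perturbation without charts

The proof in [TX] stabilizes domains, unfolds scaled curves and thickens the moduli space. It shows that surjectivity persists across strata, builds an atlas, shrinks it to a good coordinate system, and perturbs inductively using topological transversality. It also rests on the vortex analysis of [Zi] and [VX]. Two observations replace all of this.

First, finitely many integral conditions single out finitely many affine parametrizations of a map, which we call its *frames*. Plancherel's theorem bounds their number by the energy. We give the frames distinct labels and place an inhomogeneous term, depending on the label, at each frame. Integrals do not see bubbles, so this one formula is automatically compatible with degeneration. Distinct labels let the components of a bubble tree be perturbed independently. Averaging over labellings gives the count.

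Second, the projection $v$ of a perturbed solution to the Kähler quotient satisfies $|\bar\partial v|\le C\rho$, where $\rho$ is a sum of densities of round metrics. The connection has disappeared from this inequality. Compactness therefore needs only Cauchy's formula, and no adiabatic limit analysis.

We perturb the same equation as [TX], over the same compactification, and recover the ordinary signed count when no perturbation is needed. We do not use the atlas of [TX] or carry out a comparison with it.

Besides elliptic estimates and basic facts on Kähler quotients, we quote the following standard results.

* A connection on a disc with $L^4$-small curvature has a Coulomb gauge with $\|A\|_{W^{1,4}}\le C\|F\|_{L^4}$ [Uh].
* A finite energy holomorphic map with precompact image extends over punctures, and nonconstant holomorphic spheres in a compact set have energy at least some $\hbar>0$. Hofer's lemma selects points for rescaling [MS, Chapter 4].
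* On a connected domain, a section that locally satisfies $|\Delta\eta|\le C(|\eta|+|\nabla\eta|)$ and vanishes on an open set is zero [Ar].
* The regular values of a smooth Fredholm map between second countable Banach manifolds are residual [Sm].

### 1.3. Organization

Section 2 contains the setting and the a priori estimates. Section 3 defines the perturbation, Section 4 proves compactness, and Section 5 proves Theorem 1.1. Appendix A supplies the $C^0$-bound and the Fredholm theory.

### 1.4. Acknowledgement

The idea that strata of codimension two need no gluing in a virtual construction is Tian's; see [TX]. Our integration by parts for $W$, splitting for the index, and use of unique continuation follow the appendix of [TX], and are proved again here. The compactification and the kind of weighted spaces we use are Ziltener's [Zi]; see also [VX]. For projecting vortices to the quotient, compare [Ve].

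Inhomogeneous terms are used as in [RT], multivalued perturbations come from [FO] and [LT], and averaging over branches is as in [CMS]. The closest precedent for our labels is the ordering of intersection points with a divisor by Cieliebak and Mohnke [CM]. The computation in Lemma 3.2 is Calderón's identity for wavelets.

## 2. The Gauged Witten Equation on the Plane

Let $(V,\omega,J)$ be a Kähler manifold with a holomorphic action of $G=K^{\mathbb C}$, where the compact group $K$ acts with moment map $\mu:V\to\mathfrak k^*\cong\mathfrak k$. Let $W$ be a $G$-invariant holomorphic function, homogeneous of positive degree under a commuting $\mathbb C^*$-action. By Euler's identity, $W=0$ on $\operatorname{Crit}W$.

The generating vector fields $\mathcal X_\xi$ satisfy $\nabla\langle\mu,\xi\rangle=J\mathcal X_\xi$. We write $\nabla W$ for the gradient of $\operatorname{Re}W$, so that $dW(\nabla W)=|\nabla W|^2$. Put $V^{\rm ss}=G\mu^{-1}(0)$, and let $V_W$ be the closure of $\operatorname{Crit}W\cap V^{\rm ss}$. The following assumptions are among those of [TX].

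**Hypothesis 2.1.**

(a) $K$ acts freely on $\mu^{-1}(0)$, and $W$ is Morse–Bott on $V^{\rm ss}$.

(b) $\omega$ integrates to zero over every sphere in $V$.

(c) For some central $\xi_W$, the function $\mathcal F=\langle\mu,\xi_W\rangle$ is proper on $V_W$. There is $c_W\ge0$ such that, at points of $\operatorname{Crit}W\cap V^{\rm ss}$ with $\mathcal F\ge c_W$,
$$\nabla^2\mathcal F(\xi,\xi)+\nabla^2\mathcal F(J\xi,J\xi)\ge0\quad(\xi\in TV),\qquad\langle\nabla\mathcal F,J\mathcal X_\mu\rangle\ge0 .$$

As usual in a convexity condition, proper means that sublevel sets are compact. Otherwise one could make the inequalities void by changing the sign of $\xi_W$.

The map $(\xi,x)\mapsto e^{i\xi}x$ is a diffeomorphism $\mathfrak k\times\mu^{-1}(0)\to V^{\rm ss}$. The projection $\pi:V^{\rm ss}\to Y=\mu^{-1}(0)/K$ is a holomorphic principal $G$-bundle over a Kähler manifold [Ki]. The manifold $\tilde X=\operatorname{Crit}W\cap\mu^{-1}(0)$ is compact, and $X=\tilde X/K\subset Y$. Along $\tilde X$ there is an orthogonal splitting
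$$TV=\pi^*TX\oplus\mathcal N\oplus\mathfrak g,\tag{2.1}$$
where $\mathcal N$ is normal to $\operatorname{Crit}W$. The Hessian identifies $\mathcal N$ with its dual. Hence $c_1(d)=\langle c_1(TX),d\rangle$ for spheres in $X$.

Fix an invariant open neighborhood $U$ of $\tilde X$, precompact in $V^{\rm ss}$, on which $|d\pi|\le2$. The Morse–Bott condition gives $|W|\le C|\nabla W|^2$ on $U$.

### 2.1. Instantons and inhomogeneous terms

Write $z=s+it$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. A *gauged map* is a map $u:\mathbb C\to V$ together with a $K$-connection $A$. Let $d_Au=u_s\,ds+u_t\,dt$ be its covariant derivative and $F\,ds\,dt$ its curvature. Let $\nu(z,x)$ be a smooth $K$-invariant vector field on $V$ that depends on $z$ and vanishes for large $z$. We study
$$u_s+Ju_t+\nabla W(u)=\nu(z,u),\qquad F+\mu(u)=0.\tag{2.2}$$
A *solution* is required to be smooth, with precompact image and finite energy $E(u)=\int e$, where
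$$e=\tfrac12|d_Au|^2+|\mu(u)|^2+|\nabla W(u)|^2 .$$
Solutions with $\nu=0$ are *pointlike instantons*. On $u^{-1}(U)$, the map $v=\pi\circ u$ satisfies
$$v_s+Jv_t=d\pi\big(\nu-\nabla W(u)\big).\tag{2.3}$$

For an affine map $\varphi(z)=a+rz$, with $r\in\mathbb C^*$, put
$$\rho_\varphi(z)=\frac{|r|}{|r|^2+|z-a|^2}.$$

**Proposition 2.2.** *Fix a compact invariant set $V_0\supset U$, a number $E$, and a bound for each $C^k$-norm of $\nu$. Solutions with values in $V_0$ and $E(u)\le E$ have the following properties.*

(a) *All covariant derivatives of $u$ are uniformly bounded. Every sequence has a subsequence converging in $C^\infty_{\rm loc}$ modulo gauge.*

(b) *$\operatorname{dist}(u(z),\tilde X)\to0$ as $z\to\infty$. The set $\{u\notin U\}$ is covered by a bounded number of unit discs centered in it. We call the centers* cores.

(c) *Let $\rho$ be a finite sum of functions $\rho_\varphi$ with $|r|\ge\frac12$, including the translations to the cores. If $|\nu|\le C_0\rho$, then $|\nabla W(u)|\le C\rho$, with $C$ depending only on $C_0$ and the fixed data. Hence $|\bar\partial v|\le C\rho$.*

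(d) *$\|\nabla W(u)\|_{L^2}\le\|\nu(\cdot,u)\|_{L^2}$.*

*Proof.* (a) The curvature is bounded. So on discs of a fixed radius there is a Coulomb gauge with $A$ bounded in $W^{1,4}$. If $|d_Au|$ were unbounded, rescaling at points given by Hofer's lemma would remove $A$, $\nabla W$ and $\nu$ from the first equation. The limit would be a nonconstant holomorphic sphere in $V$, against Hypothesis 2.1(b). Elliptic bootstrapping gives the rest.

(b) The function $|\mu(u)|^2+|\nabla W(u)|^2$ is uniformly Lipschitz and has integral at most $E$, so it tends to zero. It has a positive lower bound where $u\notin U$. Thus a maximal $1$-separated subset of $\{u\notin U\}$ has bounded size.

(c), (d) Put $w=\nabla W(u)$. Then $2\partial_{\bar z}W(u)=dW(\nu)-|w|^2$. Integrating against $\chi=e^{-\delta|z-z_0|}$ gives
$$\int\chi|w|^2\le\int\chi|w||\nu|+\delta\int\chi|W(u)| .$$
Since $W(u)$ is integrable, letting $\delta\to0$ proves (d).

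For (c), use $|W(u)|\le C(|w|^2+\rho^2)$ and $\rho(z)\le8\langle z-z_0\rangle^2\rho(z_0)$. For a small fixed $\delta$ we obtain $\int\chi|w|^2\le C\rho(z_0)^2$. As $dW$ is holomorphic, $|\bar\partial_A(dW(u))|\le C(|w|+|\nu|)$. Interior estimates in the gauges of (a) now give
$$|w(z_0)|\le C\Big(\|w\|_{L^2(B_1(z_0))}+\sup_{B_1(z_0)}|\nu|\Big)\le C\rho(z_0).\qquad\square$$

### 2.2. Almost holomorphic maps

**Lemma 2.3.** *Let $v_i$ be smooth maps into $\pi(\overline U)$ with bounded Dirichlet energy.*

(a) *Suppose their domains exhaust an open set $\Omega\subset\mathbb C$ and $|\bar\partial v_i|$ is locally uniformly bounded. Then a subsequence either converges locally uniformly or* bubbles. *The latter means that $v_i(a_i+r_iz)$ converges locally uniformly to a nonconstant holomorphic sphere, for some $a_i\to a\in\Omega$ and $r_i\to0$.*

(b) *Suppose their domains are annuli centered at $0$, possibly unbounded, and $\int|\bar\partial v_i|/|z|\to0$. If the images of the concentric circles have diameters tending uniformly to zero, then the diameter of the whole image tends to zero.*

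*Proof.* Fix $\epsilon_0$ so that every closed $\epsilon_0$-ball centered in $\pi(\overline U)$ lies well inside one of finitely many holomorphic charts.

(a) Let $r_i(z)$ be the radius of the largest disc about $z$ that is mapped into the $\epsilon_0$-ball about $v_i(z)$. On that disc, $v_i$ is a bounded holomorphic function plus the Cauchy transform of $\bar\partial v_i$. So if the functions $r_i$ are locally uniformly bounded below, the $v_i$ are equicontinuous.

Otherwise Hofer's lemma gives $a_i\to a\in\Omega$ with $r_i(a_i)\to0$, such that $r_i\ge r_i(a_i)/2$ on discs about $a_i$ of radius $\kappa_ir_i(a_i)$, where $\kappa_i\to\infty$. The rescaled maps are equicontinuous, and they move by $\epsilon_0$ on the closed unit disc. A limit is holomorphic, nonconstant and of finite energy.

(b) Otherwise, along a subsequence, some subannulus is mapped into one chart while the images of its boundary circles stay a definite distance apart. By Stokes' theorem, the means of $v_i$ over these two circles differ by $\frac1\pi\int z^{-1}\partial_{\bar z}v_i$. This tends to zero, a contradiction. $\square$

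### 2.3. Degree, energy and index

For a single solution, Proposition 2.2(c) gives $\bar\partial v=O(|z|^{-2})$. If $\kappa_i\to\infty$, the energy of $v(\kappa_iz)$ tends to zero locally on $\mathbb C^*$. By Lemma 2.3(a), large circles have small images. By Lemma 2.3(b), $v$ has a limit $\operatorname{ev}(u)\in X$ at infinity. So $u$ extends continuously to a section of a $V$-bundle over $S^2$, and has a *degree* $d\in H^K_2(V;\mathbb Z)$.

The next two propositions are proved in the appendix.

**Proposition 2.4.** *Every pointlike instanton takes values in the compact set $V_W\cap\{\mathcal F\le c_W\}$.*

**Proposition 2.5.** *For each $d$ there is a Hausdorff, second countable Banach manifold $\mathcal B_d$ of gauge classes of $W^{1,4}_{\rm loc}$ gauged maps of degree $d$, with the following properties.*

(a) *Its charts admit smooth bump functions. Translations act continuously, the map $\mathcal B_d\to C^0(S^2,V/K)$ is continuous, and $\operatorname{ev}$ is a smooth submersion. For $d\neq0$ the function $\operatorname{cen}(u)=\int z|d_Au|^4\big/\int|d_Au|^4$ is smooth.*

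(b) *The left side of (2.2) is a smooth Fredholm section over $\mathcal B_d$, of index $\dim_{\mathbb R}X+2c_1(d)$. Its determinant line is canonically oriented.*

(c) *Modulo gauge, the solutions of (2.2) of degree $d$ are exactly its solutions in $\mathcal B_d$. Their translation orbits are differentiable. They satisfy $E(u)\le\omega(d)+3\|\nu(\cdot,u)\|_{L^2}^2$, with equality if $\nu=0$.*

(d) *Let $u_i$ be as in Proposition 2.2, of degree $d$ and convergent in $C^\infty_{\rm loc}$, with $|\nu_i|\le C\langle z\rangle^{-2}$. Suppose that $u_i\in U$ outside a fixed disc and that*
$$\lim_{R\to\infty}\limsup_i\operatorname{diam}v_i(\{|z|\ge R\})=0.$$
*Then $u_i$ converges in $\mathcal B_d$.*

## 3. Frames and Perturbations

Fix $E>1$ and a compact invariant set $V_0$ whose interior contains $\overline U$ and the set of Proposition 2.4.

A *component* is either a gauged map in some $\mathcal B_d$, or a *sphere*, that is, a $W^{1,4}$ map $u:S^2\to X$, with $\operatorname{ev}(u)=u(\infty)$. Either kind induces a continuous map $S^2\to V/K$, and is called *constant* if that map is constant. A gauged map is *admissible* if it has values in $V_0$ and energy at most $E$. A sphere is *admissible* if it has energy at most $4E$.

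### 3.1. Frames

**Definition 3.1.** A *probe* consists of:

* a group $H$, either the translations or all affine maps of $\mathbb C$, of real dimension $m$;
* a point $y\in\mathbb R^m$;
* for $1\le k\le m$, real functions $f_k\in C_c^\infty(V^{\rm ss})^K$ and $g_k\in C^\infty_c(\mathbb C)$, with $\int g_k=\int zg_k=0$.

For a component $u$ define $\Phi_u:H\to\mathbb R^m$ by
$$\Phi_u(\varphi)_k=\int_{\mathbb C}g_k(z)\,f_k\big(u(\varphi(z))\big)\,ds\,dt .$$
Let $\operatorname{Jac}_u$ be its Jacobian determinant in a fixed basis of left-invariant vector fields. A *frame* of $u$ is an element $\varphi\in H$ with
$$\Phi_u(\varphi)=y,\qquad\operatorname{Jac}_u(\varphi)\ge1 .$$
For spheres we use only probes with $m=4$.

A change of variables moves $\varphi$ onto $g_k$, so $\Phi_u(\varphi)$ is smooth jointly in $(u,\varphi)$. Differentiating along the left-invariant field given by an affine vector field $\zeta$ replaces $g_k$ by $-\operatorname{div}(g_k\zeta)$, which has the same vanishing moments. This gives three facts.

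* **(F1)** $\Phi_{u\circ\psi}(\varphi)=\Phi_u(\psi\varphi)$ for $\psi\in H$.
* **(F2)** Each left-invariant derivative of $\Phi_u$ is bounded independently of $u$, and vanishes if $u$ is constant.
* **(F3)** If $u_i\to u$ almost everywhere in $V/K$, then $\Phi_{u_i}\to\Phi_u$ in $C^\infty_{\rm loc}$.

**Lemma 3.2.** *Fix a probe.*

(a) *The number of frames of an admissible component is uniformly bounded.*

(b) *The frames of an admissible component extend to smooth solutions $\varphi(u)$ of $\Phi_u(\varphi)=y$ on a neighborhood of it. These include all frames of nearby components.*

*Proof.* (a) By (F2) and the inverse function theorem, the frames are centers of disjoint balls of a fixed radius in a left-invariant metric. On these balls $|d\Phi_u|$ is bounded below. So it suffices to bound $\int_H|d\Phi_u|^2$.

Let $h=f_k\circ u$, and let $g$ have the vanishing moments above. For the affine group, Plancherel's theorem in the variable $a$ gives
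$$\int_H\Big|\int g(z)h(a+rz)\Big|^2\frac{d^2a\,d^2r}{|r|^4}
=C\int|\hat h(\xi)|^2\int|\hat g(\bar r\xi)|^2\frac{d^2r}{|r|^4}\,d^2\xi=C_g\|dh\|_{L^2}^2 .$$
Only $dh\in L^2$ enters, because $g$ is a divergence. The constant $C_g$ is finite because $\hat g(\xi)=O(|\xi|^2)$. For translations, use $|\hat g(\xi)|\le C|\xi|$ instead. Finally, $\|dh\|_{L^2}^2\le CE$.

(b) The implicit function theorem gives the extensions. Suppose $u_i\to u$ uniformly and $\varphi_i\to\infty$ in $H$. A subsequence of $\varphi_i$ tends almost everywhere to a point of $S^2$, so $u_i\circ\varphi_i$ tends to a constant. Then $\operatorname{Jac}_{u_i}(\varphi_i)\to0$. Hence frames of $u_i$ can accumulate only at frames of $u$. $\square$

Fix a smooth $\beta:\mathbb R\to[0,1]$ that is positive exactly on $(1,\infty)$ and equals $1$ on $[2,\infty)$. The *strength* of a frame $\varphi(z)=a+rz$ is
$$b_\varphi=\begin{cases}\beta(\operatorname{Jac}_u(\varphi))\,\beta(2|r|)&\text{for a gauged map,}\\ \beta(\operatorname{Jac}_u(\varphi))&\text{for a sphere.}\end{cases}$$
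The frame is *active* if $b_\varphi>0$.

### 3.2. The perturbed equation

Let $Q$ be a finite set of probes. For each $q\in Q$ choose:

* an integer $N_q\geq1$ bounding the number of frames as in Lemma 3.2(a);
* a precompact invariant open set $O_q\subset\mathbb C\times V^{\rm ss}$ containing the supports of the products $g_kf_k$;
* a sequence of $K$-invariant, $z$-dependent vector fields on $V$, compactly supported in $O_q$ and bounded in every $C^k$, whose span is $C^0$-dense among such fields.

Elements of $\mathcal P_q=\ell^1$ are read as linear combinations of these fields. A parameter is an element $p=(p_{q,j})$ of $\mathcal P=\prod_q\mathcal P_q^{N_q}$.

**Definition 3.3.** A *labelling* $\sigma$ of a component $u$ assigns, for each $q$, distinct labels $(q,j)$, $1\le j\le N_q$, to the active $q$-frames. It determines
$$\nu(z,x)=\sum_{\text{active frames }\varphi=a+rz}b_\varphi\,\bar r^{-1}\,p_{\sigma(\varphi)}\big(\varphi^{-1}(z),x\big).\tag{3.1}$$
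A *$p$-solution* is a labelled admissible component solving the equation with this $\nu$. For a gauged map the equation is (2.2). For a sphere it is $u_s+Ju_t=\nu^X(z,u)$, where $\nu^X$ is the $TX$-part of $\nu$ in (2.1).

For gauged maps, active frames have $|r|>\frac12$. So $\nu$ is bounded in every $C^k$ in terms of $\|p\|$, and
$$|\nu|\le C\|p\|\sum_\varphi\rho_\varphi,\qquad\|\nu(\cdot,u)\|_{L^2}\le C\|p\|.\tag{3.2}$$

Let $u_0$ be admissible. By Lemma 3.2(b), each injective labelling $\tau$ of *all* frames of $u_0$, active or not, turns the equation into a smooth section $\mathcal S_\tau(u,p)$ for $u$ near $u_0$. We call these sections the *branches*. The $u$-derivative of (3.1) is a compactly supported term of order zero plus an operator of finite rank. It therefore affects neither index nor orientation. Since the strengths vanish to first order at inactive frames, we have:

* **(B)** For $u$ near $u_0$, each $\tau$ restricts to a labelling of $u$. Every labelling arises from the same number of $\tau$. The value and derivative of $\mathcal S_\tau$ at $u$ depend only on this labelling.

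**Lemma 3.4.** *Let $V_1$ be an invariant open neighborhood of the set of Proposition 2.4. There is $\epsilon>0$ with the following property. Suppose $\|p\|<\epsilon$ and $\omega(d)\le E-1$. If a labelled $u\in\mathcal B_d$ has values in $V_0$ and solves the perturbed equation, then $E(u)<E$ and $u$ has values in $V_1$.*

*Proof.* The energy bound follows from (3.2) and Proposition 2.5(c). If the second claim failed, we could translate a sequence of solutions with $p_i\to0$ so that $u_i(0)\notin V_1$. Its limit from Proposition 2.2(a) would contradict Proposition 2.4. $\square$

Take $V_1=\operatorname{int}V_0$, and let $\mathcal P_\epsilon$ be the resulting ball. For such $p$ and $d$, admissibility is an open condition on gauged solutions.

## 4. Compactification

### 4.1. Stable trees

**Definition 4.1.** A *stable $p$-tree* is a finite rooted tree with a $p$-solution $u_\alpha$ at each vertex and a point $z_\alpha\in\mathbb C$ for each non-root vertex. We require the following.

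1. Gauged maps occur only at leaves.
2. If $\alpha'$ is the parent of $\alpha$, then $\operatorname{ev}(u_\alpha)=u_{\alpha'}(z_\alpha)$. The children of a vertex have distinct points $z_\alpha$.
3. A constant component has at least two children.
4. No label is used twice in the tree.

Its degree is the sum of the degrees of its components. Its evaluation is that of the root.

For $p=0$, these are the stable objects of [Zi] and [TX] with labels added.

**Theorem 4.2.** *Let $p_i\to p$, and let $u_i$ be nonconstant gauged $p_i$-solutions. After passing to a subsequence, there are a stable $p$-tree and affine maps $\psi_{\alpha,i}$ such that $u_i\circ\psi_{\alpha,i}\to u_\alpha$ almost everywhere in $V/K$. These maps are translations if $u_\alpha$ is gauged, and have $|r|\to\infty$ if $u_\alpha$ is a sphere.*

*The tree has the degree of $u_i$, and its evaluation is $\lim\operatorname{ev}(u_i)$. If it contains no sphere, translates of $u_i$ converge in $\mathcal B_d$.*

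*Proof.* We pass to subsequences freely.

*Step One. The tree.* A *scale* is a sequence $\psi_i(z)=a_i+r_iz$ with $\inf|r_i|>0$. We may assume that it is *small* ($r_i$ converges) or *large* ($|r_i|\to\infty$). We may also assume that any two scales $\psi,\psi'$ are related in one of three ways:

* they are *equivalent*: $\psi_i^{-1}\psi_i'$ converges to an affine automorphism;
* one lies *below* the other: $\psi'$ lies below $\psi$ at $z_0\in\mathbb C$ if $\psi_i^{-1}\psi_i'$ tends to the constant $z_0$;
* they are *distant*: $|a_i-a_i'|/(|r_i|+|r'_i|)\to\infty$.

Call $\psi$ *essential* if $v_i\circ\psi_i$ converges, locally uniformly off a finite set, to a nonconstant holomorphic sphere in $Y$. Inequivalent essential scales each account for energy $\hbar$, on eventually disjoint sets. So there are at most $4E/\hbar$ of them. Choose a subsequence carrying the largest possible number.

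Add the scales given by the labelled frames and by the translations to the cores. Keep one scale from each equivalence class, and represent small scales by translations. The scales above a given one are totally ordered, so we have a forest.

Whenever two members are distant, add their *join* $z\mapsto a_i+(a_i'-a_i)z$, unless it is already represented. A join is a branching vertex and creates no new leaf, so this process ends. The result is a tree $\Gamma$. Its small scales are leaves. Because it contains all joins, the children of a vertex lie below it at distinct points.

The tree is not empty. Indeed, without labelled frames and cores, $u_i$ is an instanton in $U$ of positive energy, hence of nonzero degree. Then $v_i$ is a nonconstant holomorphic sphere, and rescaling at a maximum of $|dv_i|$ gives an essential scale.

Put $\rho_i=\sum_{\psi\in\Gamma}\rho_{\psi_i}$. By (3.2) and Proposition 2.2(c),
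$$|\nabla W(u_i)|+|\bar\partial v_i|\le C\rho_i.\tag{4.1}$$

*Step Two. Limits.* At a small scale, Proposition 2.2(a) gives a limit. Let $\psi$ be any large scale, in $\Gamma$ or not. Let $\Omega$ be the complement of the points at which members of $\Gamma$ lie below $\psi$.

On compact subsets of $\Omega$, the map $u_i\circ\psi_i$ eventually lies in $U$, and $|r_i|\,\rho_i\circ\psi_i$ is bounded. Each summand of the latter that comes from a scale inequivalent to $\psi$ tends to zero.

A bubble in $\Omega$ would define a scale, by the gradient bound of Proposition 2.2(a). It would be essential and inequivalent to all members of $\Gamma$, which is excluded. So $v_i\circ\psi_i$ converges locally uniformly on $\Omega$, by Lemma 2.3(a). If $\psi$ is not represented in $\Gamma$, the limit is holomorphic, and hence constant by maximality.

*Step Three. Necks.* Let $\psi\in\Gamma$. Let $R_i$ be the modulus of the dilation of its parent, with $R_i=\infty$ for the root. For any $\kappa_i\to\infty$ consider
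$$A_i=\{\kappa_i|r_i|\le|z-a_i|<R_i/\kappa_i\}.$$
Members of $\Gamma$ distant from $\psi$ are centered at distance at least $R_i/C$ from $a_i$. So on $A_i$ we eventually have $u_i\in U$ and
$$\rho_i\le C\big(|r_i|\,|z-a_i|^{-2}+R_i^{-1}\big).$$
Hence $\int_{A_i}|\bar\partial v_i|/|z-a_i|\le C/\kappa_i$.

Any sequence of concentric circles in $A_i$ defines a large scale not represented in $\Gamma$, with $\Omega=\mathbb C^*$. By Step Two their images shrink to points. Lemma 2.3(b) gives $\operatorname{diam}v_i(A_i)\to0$.

This holds however slowly $\kappa_i$ grows. So the limits extend continuously over their punctures and match at the nodes, and $\operatorname{ev}(u_i)$ tends to the evaluation of the root. Since the convergence is uniform away from the necks and the necks shrink, the degrees add up to that of $u_i$ for large $i$.

*Step Four. Labels and equations.* At a large scale,
$$\int(|\mu|^2+|\nabla W|^2)(u_i\circ\psi_i)\le E/|r_i|^2 .$$
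So the limit $u_\psi$ lies in $X$, and the convergence holds almost everywhere in $V/K$.

We may assume that the same labels are used for all $i$. By (F1) and (F3), a labelled frame equivalent to $\psi\in\Gamma$ converges to a frame of $u_\psi$, and its strength converges too. Conversely, by the implicit function theorem, each active frame of $u_\psi$ is the limit of exactly one sequence of frames of $u_i$, and these are eventually active. Thus the limits inherit labellings, and no label is repeated.

It follows that $\bar r_i\nu_i(\psi_i(z),x)$ converges, locally uniformly off the nodes, to the term (3.1) of $u_\psi$. This gives the limit equation at small scales.

At a large scale, rescale (2.3). The term $\bar r_i\,d\pi(\nabla W)$ is locally bounded by (4.1). Its $TX$-part tends to zero almost everywhere, because the direction of $\nabla W(x)$ approaches $\mathcal N$ as $x$ approaches $\tilde X$. Taking the weak limit and projecting to $TX$ gives the equation for spheres. The limit is continuous, so it is smooth across the punctures by elliptic regularity.

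All limits are admissible, by lower semicontinuity of energy. Essential scales, frames and cores give nonconstant limits, and joins have at least two children. So the tree is stable. If it has no sphere, then $\Gamma$ is a single translation, and Step Three allows us to apply Proposition 2.5(d). $\square$

### 4.2. Finitely many probes suffice

**Corollary 4.3.** *There is a finite set $Q$ of probes such that, for every $p$, every nonconstant $p$-solution has an active frame.*

*Proof.* A solution without active frames is unperturbed. So we need only treat nonconstant admissible instantons and holomorphic spheres. Let $u$ be one. Take $H$ to be the translations for an instanton and the affine group for a sphere.

Suppose $0\ne\zeta\in\operatorname{Lie}H$ annihilates, at the identity, every function $\varphi\mapsto\int g\,f(u\circ\varphi)$ with $f,g$ as in Definition 3.1. Then each $\zeta(f\circ u)$ is a real affine function on $\mathbb C$. It vanishes, because $\langle z\rangle^{-1}\zeta(f\circ u)\in L^2$. So each $f\circ u$ is invariant under the flow of $\zeta$. This makes an instanton constant, since it has a limit in $X$ at infinity. It makes a holomorphic sphere constant by the identity theorem.

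Hence $m$ of these functions have independent differentials. Normalize them so that $\operatorname{Jac}_u(\mathrm{id})=2$, and put $y=\Phi_u(\mathrm{id})$. The identity is then an active frame.

Having an active frame for a given probe is an open condition in the second countable space $C^0(S^2,V/K)$. So countably many probes $q_1,q_2,\dots$ suffice. Suppose that for each $i$ some $u_i$ has no active frame for $q_1,\dots,q_i$. After reparametrization, a subsequence converges almost everywhere to a nonconstant admissible instanton or holomorphic sphere. For instantons this is Theorem 4.2 with $Q=\emptyset$. For spheres, rescale at a maximum of $|du_i|$. The limit has an active frame for some $q_j$, which persists by (F3). This is a contradiction. $\square$

## 5. Transversality and the Virtual Count

Fix $Q$ as in Corollary 4.3 and $d\neq0$ with $\omega(d)\le E-1$. Put $n=2-2c_1(d)$.

### 5.1. Transversality

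**Lemma 5.1.** *At a component $u$ of a stable $p$-tree, the linearization of the equation in $(u,p)$ is onto. This remains true if we fix $\operatorname{ev}(u)$ and vary only the $p_{q,j}$ whose labels are used by $u$.*

*Proof.* For a constant sphere the operator is $\bar\partial$ on a trivial bundle, and the claim is clear. Otherwise $u$ has an active frame. Let $\Omega$ be the open set of $z$ such that $(\varphi^{-1}(z),u(z))\in O_q$ for some active $q$-frame $\varphi$. It is not empty, since $\operatorname{Jac}_u(\varphi)\ne0$.

Suppose $u$ is gauged, and include the gauge fixing condition as in the operator $D_u$ of (A.3). The range is closed, since it contains the range of a Fredholm operator. Let $\eta=(\eta_0,\eta_1)$ annihilate it, where $\eta_0$ is the $TV$-part and $\eta_1$ the $\mathfrak g$-part.

Because $K$ acts freely on $V^{\rm ss}$, variations of $p$ approximate any test section of $u^*TV$ supported near a point of $\Omega$. Thus $\eta_0=0$ on $\Omega$.

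The $u$-derivative of (3.1), including the terms from moving the frames, takes values in sections that vanish off $\Omega$. So $\eta$ annihilates it, and $D_u^*\eta=0$ on $\mathbb C$. On $\Omega$, the first component of this equation says that the infinitesimal action of $\eta_1$ vanishes. So $\eta_1=0$ there. The principal part of $D_uD_u^*$ is $-\Delta$, and unique continuation gives $\eta=0$.

For a sphere the argument is the same, without $\eta_1$. $\square$

A *family* is a smooth map $(x,p):S\to X\times\mathcal P_\epsilon$, where $S$ is an oriented simplex or prism. A *tree over $S$* is a point $\theta\in S$ together with a stable $p(\theta)$-tree of degree $d$ and evaluation $x(\theta)$.

Such a tree is a zero of a Fredholm system in the unknowns $(\theta,u_\alpha,z_\alpha)$. The system consists of one branch for each component, the matching conditions, and the condition $\operatorname{ev}=x(\theta)$. Call the family *regular* if, on each open face of $S$, this system has surjective linearization at every tree.

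**Lemma 5.2.**

(a) *Any finite collection of smooth simplices in $X$ is regular for a residual set of constant $p\in\mathcal P_\epsilon$. Two such parameters are joined by a path for which the resulting prisms are regular.*

(b) *If $S$ is regular and $\dim S\le n+1$, every tree over $S$ is a single gauged map. There are no trees over faces of dimension less than $n$.*

*Proof.* (a) No label is repeated. So by Lemma 5.1, when $p$ varies, we can prescribe the linearized equation and the variation of $\operatorname{ev}(u_\alpha)$ on each component without affecting the other components. Proceeding from the root to the leaves, we can then solve the linearized evaluation and matching conditions. Thus the universal system is transverse at every stable tree.

Countably many graphs, degrees and branches cover all trees. Apply the Sard–Smale theorem to each. For paths, apply it to $(1-t)p_0+tp_1+t(1-t)p'$, with a small $p'\in\mathcal P$ as the parameter.

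(b) Consider a tree with $k$ spheres and $l$ gauged maps, over a face of dimension $j$. Each component has index $\dim X+2c_1(d_\alpha)$ and is subject to one condition in $X$. Near the tree, the zero set is therefore a manifold of dimension
$$j+2c_1(d)+2(k+l-1).$$
The reparametrization group has dimension $4k+2l$. The stabilizer of the tree is discrete, since each component has a nonempty finite set of frames or at least two nodes in $\mathbb C$. So a neighborhood of the identity injects continuously into the zero set. Invariance of domain gives $j-n\ge2k$. $\square$

### 5.2. Virtual count and invariance

Let $S$ be regular with $\dim S\le n+1$. Let $\mathcal M(S)$ be the set of $(\theta,u)\in S\times\mathcal B_d$ such that $\operatorname{cen}(u)=0$ and some labelling makes $(\theta,u)$ a tree over $S$.

The function $\operatorname{cen}$ is equivariant under translations. So it is a submersion on the zero set of each branch, and its vanishing selects one point in each translation orbit. By Theorem 4.2 and Lemma 5.2(b), $\mathcal M(S)$ is compact. Locally it is the union of the finitely many zero sets $Z_\tau$ of the branches. These are manifolds of dimension $\dim S-n$, possibly with boundary, oriented by Proposition 2.5(b).

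If $\dim S=n$, then $\mathcal M(S)$ is finite. Define
$$\#S=\sum_{(\theta,u)\in\mathcal M(S)}\frac{\sum_\sigma\operatorname{sign}(\theta,u,\sigma)}{\text{number of labellings of }u}\in\mathbb Q,$$
where the sign is zero for labellings that do not give a solution.

**Lemma 5.3.** *If $S$ is regular and $\dim S=n+1$, then $\#\partial S=0$.*

*Proof.* Each $Z_\tau$ is an oriented one-manifold, with boundary over the open facets of $S$. By (B), the averages over $\tau$ of the integrals $\int_{Z_\tau}$ agree on overlaps. They define an integral of one-forms over $\mathcal M(S)$.

Choose finitely many smooth functions $h_j$ summing to $1$ on $\mathcal M(S)$, each supported in one neighborhood with branches. By Stokes' theorem on each $Z_\tau$, and by (B), $\int dh_j$ is the sum defining $\#\partial S$ with each term multiplied by $h_j$. Summing over $j$ gives $\#\partial S=\int d1=0$. $\square$

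*Proof of Theorem 1.1.* Let $\gamma$ be a smooth rational $n$-cycle in $X$. Choose $p$ regular for its simplices, and define $\#(\gamma,p)$ by linearity. Lemma 5.3 for prisms shows that this number is independent of $p$, since the side faces cancel. Lemma 5.3 for $(n+1)$-simplices shows that it vanishes on boundaries. We obtain
$$\mathfrak c_d\in\operatorname{Hom}(H_n(X;\mathbb Q),\mathbb Q)=H^{2-2c_1(d)}(X;\mathbb Q),$$
which is zero if $n<0$. If $p=0$ is regular, then $\mathfrak c_d(\gamma)$ is the signed number of instantons through $\gamma$, modulo gauge and translation.

*Independence of choices.* For small $p$, Lemma 3.4 shows that the solutions being counted do not depend on $E$ or $V_0$. So we may compare two sets of choices using the same $E$ and $V_0$, namely the smaller number and the intersection.

Form the disjoint union $Q\sqcup Q'$, each probe keeping its own cutoff, labels and vector fields. If $p$ is small and regular for $Q$, then $(p,0)$ is regular for $Q\sqcup Q'$, because the equations are unchanged. The count is also unchanged, because every $Q$-labelling of a component has the same number of extensions. The same holds for $Q'$. So the two classes agree.

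*Novikov condition.* If $\mathfrak c_d\ne0$, there are solutions of degree $d$ with $p$ arbitrarily small. By Theorem 4.2, $d$ is the degree of an unperturbed stable tree. Its leaves are nonconstant, so $\omega(d)>0$.

Suppose infinitely many such $d$ had $\omega(d)\le E-1$. We could then choose solutions of pairwise distinct degrees with $p_i\to0$, contradicting Theorem 4.2. Hence $\mathfrak c\in H^*(X;\Lambda_+)$. If $c_1=0$, every $\mathfrak c_d$ has degree $2$. $\square$

## Appendix A. Analysis at Infinity

### A.1. The Kempf–Ness function and the $C^0$-bound

For a solution of (2.2), direct expansion gives
$$e=\omega(u_s,u_t)-\langle\mu(u),F\rangle+\tfrac12|\nu-\nabla W(u)|^2+|\nabla W(u)|^2.\tag{A.1}$$
On $V^{\rm ss}$ consider the Kempf–Ness function
$$\Psi(e^{i\xi}x)=\int_0^1\langle\mu(e^{it\xi}x),\xi\rangle\,dt,\qquad x\in\mu^{-1}(0).$$
It is $K$-invariant and strictly convex along the rays $t\mapsto e^{it\xi}x$. It satisfies $d\Psi(J\mathcal X_\xi)=\langle\mu,\xi\rangle$, and $d\Psi=0$ along $\mu^{-1}(0)$.

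Put $\lambda=-d\Psi\circ J$. The closed $(1,1)$-form $\omega-d\lambda$ is annihilated by every $\mathcal X_\xi$, hence by every $J\mathcal X_\xi$. It agrees with $\omega$ on $\mu^{-1}(0)$. So it equals $\pi^*\omega_Y$ (compare [HKLR]). Consequently, where $u\in V^{\rm ss}$,
$$\omega(u_s,u_t)-\langle\mu(u),F\rangle=\omega_Y(v_s,v_t)+\partial_s\big(\lambda(u_t)\big)-\partial_t\big(\lambda(u_s)\big).\tag{A.2}$$

*Proof of Proposition 2.4.* By Proposition 2.2(d), $\nabla W(u)=0$, and so $u_t=Ju_s$. On the nonempty open set $\Omega=u^{-1}(V^{\rm ss})$, (A.1) and (A.2) give $\Delta\Psi(u)\le e\le C$.

The sublevel sets of $\Psi$ in $\operatorname{Crit}W\cap V^{\rm ss}=\exp(i\mathfrak k)\tilde X$ are compact. So $\Psi(u)\to+\infty$ at $\partial\Omega$. Thus $\Psi(u)-C|z|^2$, extended by $+\infty$, is superharmonic on $\mathbb C$, and hence finite almost everywhere. Therefore $\Omega$ is dense, and $u$ takes values in $V_W$.

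The equations give $\nabla_su_s+\nabla_tu_t=J\mathcal X_{\mu(u)}$, and so
$$\Delta\mathcal F(u)=\nabla^2\mathcal F(u_s,u_s)+\nabla^2\mathcal F(Ju_s,Ju_s)+\langle\nabla\mathcal F,J\mathcal X_\mu\rangle .$$
By density of $\Omega$, this is nonnegative wherever $\mathcal F(u)>c_W$. Since $\mathcal F(u)\to0$ at infinity, the maximum principle gives $\mathcal F(u)\le c_W$. $\square$

### A.2. Decay

**Lemma A.1.** *Let $u$ be as in Proposition 2.2, with $|\nu|\le C\langle z\rangle^{-2}$. Suppose that, for $|z|\ge R$, $u$ lies in $U$ and $v$ lies in a fixed compact part of a holomorphic chart. Then $\operatorname{dist}(u,\tilde X)$ and all covariant derivatives of $u$ are $O(|z|^{-7/4})$, with constants depending only on these data.*

*Proof.* By Proposition 2.2(c), $\nabla W(u)$ and $\bar\partial v$ are $O(|z|^{-2})$. So $\bar\partial v$ is bounded in the coordinate $1/z$. The Calderón–Zygmund estimate in that coordinate bounds $\int_{|z|\ge2R}|dv|^k|z|^{2k-4}$ for every finite $k\geq2$. Hence $\|dv\|_{L^2(B_1(z))}\le C|z|^{-2+4/k}$ for large $z$.

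Multiply $\lambda$ by an invariant cutoff that equals $1$ on $U$ and has compact support in $V^{\rm ss}$. Then $|\lambda|\le C|\mu|$, so $|\lambda(d_Au)|\le Ce$. By (A.1) and (A.2), on all of $\mathbb C$,
$$e\le\partial_s\big(\lambda(u_t)\big)-\partial_t\big(\lambda(u_s)\big)+C\langle z\rangle^{-4}+|dv|^2\mathbf 1_{|z|\ge2R}.$$
Integrate against $\chi=e^{-\delta|z-z_0|}$. The terms with $\lambda$ contribute at most $C\delta\int\chi e$, which is absorbed for small $\delta$. Thus $\int_{B_1(z_0)}e\le C|z_0|^{-4+8/k}$.

Take $k$ large and interpolate with the uniform bounds on all derivatives from Proposition 2.2(a). Finally, $\operatorname{dist}(\cdot,\tilde X)\le C(|\mu|+|\nabla W|)$ on $V_0$. $\square$

### A.3. Fredholm theory

*Proof of Proposition 2.5.* Let $L$ be the space with norm $\|\langle z\rangle f\|_{L^4(\mathbb C)}$, and let $L_k$ consist of the functions whose derivatives of order at most $k$ lie in $L$. Then $L\subset L^2(\mathbb C)$. Also, $f\in L$ exactly when $f\,d\bar z$ is an $L^4$ form on the round sphere.

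*The configuration space.* Let $P\to S^2$ be a $K$-bundle, trivialized near $\infty$. Consider pairs consisting of a section $u\in W^{1,4}(S^2,P\times_KV)$ and a $W^{1,4}_{\rm loc}$ connection $A$ over $\mathbb C$, such that
$$\operatorname{dist}(u,\tilde X)\in L,\qquad A\in L_1\ \text{near }\infty .$$
In tubular coordinates $(u',u'')$ along $\tilde X$, the condition on $u$ near $\infty$ says that $u'\in W^{1,4}(S^2)$ and that the normal coordinate $u''$ lies in $L_1$. So these pairs form a separable Banach manifold. The fourth powers of the model norms can be taken polynomial, which gives bump functions. Since $\mu$ and $\nabla W$ vanish on $\tilde X$, they have the form $h(u',u'')u''$ with $h$ smooth. Hence (2.2) defines a smooth section with values in $L$.

We use the $W^{2,4}_{\rm loc}$ gauge transformations with $dg\in L_1$ near $\infty$. Any gauge equivalence between two of our pairs is of this kind. The action is free, because $u$ meets $V^{\rm ss}$. It is proper, because $K$ is compact and $dg$ is determined by $g$ and the two connections.

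Write a tangent vector as $(\xi,\mathsf a)$, with $\mathsf a=\dot A_s+i\dot A_t$ taking values in $\mathfrak g$. Let $\ell:\mathfrak g\to TV$ be the infinitesimal action. Extend (2.1) invariantly to a neighborhood of $\tilde X$. Let $\mathcal W_u$ consist of the tangent vectors for which the $\mathcal N\oplus\mathfrak g$-part of $\xi$ lies in $L$ near $\infty$.

Every tangent vector can be moved into $\mathcal W_u$ by an infinitesimal gauge transformation: near $\infty$, use the $\mathfrak k$-part of $\xi$, mollified at unit scale. The remaining freedom lies in $L_2$. It is fixed uniquely by the Coulomb condition
$$\operatorname{Re}(2\partial_A\mathsf a+\ell^*\xi)=0 .$$
Indeed, $-\Delta_A+\operatorname{Re}\ell^*\ell:L_2\to L$ is injective by positivity. Its potential is positive definite at infinity, so it is homotopic through Fredholm operators to the invertible operator $-\Delta_A+1$. It is therefore invertible.

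The quotient is thus a Hausdorff Banach manifold. Let $\mathcal B_d$ be its degree $d$ part, taken over the countably many classes of $P$. The assertions of (a) are now immediate. The denominator of $\operatorname{cen}$ vanishes only for constant components, which have degree zero.

*Index and orientation.* The linearization, together with the Coulomb condition, is the operator $D_u:\mathcal W_u\to L$ given by
$$D_u(\xi,\mathsf a)=\big(2\bar\partial_A\xi+\ell\mathsf a+\nabla_\xi\nabla W,\ \ 2\partial_A\mathsf a+\ell^*\xi\big).\tag{A.3}$$
After adding the operator $\bar\partial$ on a trivial line bundle, we may assume that the first summand of (2.1) has positive rank.

Trivialize $u^*(\mathcal N\oplus\mathfrak g)$ near $\infty$, and extend it to a trivialized subbundle of $u^*TV$ over $S^2$. The extension exists and is unique up to homotopy, because the relevant complex Stiefel manifold is $2$-connected. Extend also the trivialization of $\operatorname{ad}P\otimes\mathbb C$. This is possible because its first Chern class vanishes, and it is unique up to homotopy because $\pi_2(GL)=0$. A complement $\mathcal T\subset u^*TV$ extends $\pi^*TX$ and has degree $c_1(d)$.

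Let $D_\infty$ be the constant coefficient operator (A.3) at the point $u(\infty)$, acting on $\mathcal N\oplus\mathfrak g\oplus\mathfrak g$. Then $D_u$ differs from $2\bar\partial_{\mathcal T}\oplus D_\infty$ by terms of order zero. Their coefficients either lie in $L$, or tend to zero at infinity and act on $L_1$. Both kinds of term are compact.

The map $\ell$ is complex linear, while the Hessian is symmetric and complex antilinear. So the first order terms cancel in $D_\infty^*D_\infty$ and in $D_\infty D_\infty^*$. Each of these equals $-\Delta$ plus a positive definite constant matrix, and has an exponentially decaying Green's function. Hence $D_\infty:L_1\to L$ is invertible. The Riemann–Roch theorem for $\mathcal T$ gives the index.

Orient $\det\bar\partial_{\mathcal T}$ by its complex structure and $\det D_\infty$ by invertibility. Transport the product orientation along the segment to $D_u$. The choices form a connected set and can locally be made continuously in $u$. So this orients the determinant line over $\mathcal B_d$, and (b) follows.

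*Solutions.* A solution in $\mathcal B_d$ has finite energy, since $L\subset L^2$. It is smooth in a suitable gauge, by elliptic regularity.

Conversely, Lemma A.1 applies to any solution, by §2.3. Near $\infty$, choose the gauge in which $u$ takes values in a local slice for the $K$-action. There $du$ and $A$ are the two components of $d_Au$ in the splitting of $TV$ into slice and orbit directions. So they and all their derivatives are $O(|z|^{-7/4})$, and this function belongs to $L$ near $\infty$. Thus $u\in\mathcal B_d$, and its translation orbit is differentiable. In the situation of (d) these bounds are uniform, and dominated convergence proves (d).

Finally, $\omega(u_s,u_t)-\langle\mu(u),F\rangle$ is the Chern–Weil form of $[\omega-\mu]$. Its integral is $\omega(d)$, because cutting off $(u,A)$ to a constant pair beyond radius $R$ changes the integral by $o(1)$. The energy statement in (c) now follows from (A.1) and Proposition 2.2(d). $\square$
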